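# A short proof of the term-by-term mean-field limit of the semiclassical expansion, with rate 1/N

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pezzotti and Pulvirenti proved that, for a quantum mean-field system, each coefficient of the semiclassical expansion of the $j$-particle Wigner function converges as $N\to\infty$ to the corresponding Hartree coefficient. We give a short elementary proof of a stronger statement: the error is $O(1/N)$ at every order, uniformly in $j\le N$. The tensor power of the Hartree series solves the linear $N$-body equation up to $O(1/N)$ in the dual of a $C^m$ norm, and the classical $N$-body flow is bounded in that norm uniformly in $N$. Duhamel's formula then gives the result.

## 1. The theorem

### Setting

Write $z=(x,v)\in\mathbb R^{2d}$, and $X=(x_1,\dots,x_N)$, $V=(v_1,\dots,v_N)$. Let $C_b^\infty$ be the space of smooth functions that are bounded together with all their derivatives, and let $\langle w,A\rangle=\int wA$. In any number of variables, put
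$$\|A\|_m=\sum_{|\alpha|\le m}\|\partial^\alpha A\|_\infty .$$
It is essential that this is a sum over multi-indices and not a maximum. The norm is unchanged if we add variables on which $A$ does not depend.

For a potential $U$ with $\nabla U\in C_b^\infty$, the potential term of the Wigner equation has the expansion $\Theta[U]=\sum_{n\ge0}\varepsilon^n\Theta_n[U]$ in $\varepsilon=\hbar$, where
$$\Theta_n[U]=\Big(-\frac14\Big)^{n/2}\sum_{|\alpha|=n+1}\frac{\partial^\alpha U}{\alpha!}\,\partial_V^\alpha\quad(n\text{ even}),\qquad \Theta_n[U]=0\quad(n\text{ odd}).$$
These are the operators $T^{(n)}$ of [PP, §§2–3], written without Fourier transforms. We use the same formula for any number of particles. Two properties are immediate.

* $\Theta[U]$ is linear in $U$ and vanishes for constant $U$. It differentiates only the velocities of particles on whose positions $U$ depends.
* For $w\in\mathcal S$ and $A\in C_b^\infty$, integration by parts in $V$ gives
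$$\langle\Theta_n[U]w,A\rangle=-\langle w,\Theta_n[U]A\rangle,\qquad\text{and in particular}\quad\int\Theta_n[U]w=0.\tag{1}$$

Throughout, $\varepsilon$ is a formal variable, and $w^{(k)}$ is the coefficient of $\varepsilon^k$ in a series $w$. Identities between series are meant coefficient by coefficient.

**Hypotheses.** The pair potential $\phi:\mathbb R^d\to\mathbb R$ is even, with $\nabla\phi\in C_b^\infty$. The datum $f_0=\sum_k\varepsilon^kf_0^{(k)}$ has coefficients in $\mathcal S(\mathbb R^{2d})$. Its leading term $f_0^{(0)}$ is a probability density, and $\int f_0^{(k)}=0$ for $k\ge1$.

Set
$$U_N(X)=\frac1N\sum_{i<l}\phi(x_i-x_l),\qquad(\phi*f)(x)=\int\phi(x-x')f(x',v')\,dx'dv'.$$
The semiclassical expansions of the $N$-body and Hartree dynamics are the series $W_N(t)$ and $f(t)$ that solve
$$(\partial_t+V\cdot\nabla_X)W_N=\Theta[U_N]\,W_N,\qquad W_N(0)=f_0^{\otimes N},\tag{2}$$
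$$(\partial_t+v\cdot\nabla_x)f=\Theta[\phi*f]\,f,\qquad f(0)=f_0.\tag{3}$$
Their coefficients exist, are unique, and lie in $C^1([0,T];\mathcal S)$ for every $T$. Moreover, $f^{(0)}(t)$ is a probability density and $\int f(t)=1$ as a series. These routine facts involve no uniformity in $N$, and we verify them in Section 5.

### Statement

**Theorem.** *For every $k\ge0$ and $T>0$ there is a constant $C=C(k,T,d,\phi,f_0)$ such that, for all $N\ge1$, $t\in[0,T]$ and $A\in C_b^\infty(\mathbb R^{2dN})$,*
$$\Big|\big\langle W_N^{(k)}(t)-(f^{\otimes N})^{(k)}(t),\,A\big\rangle\Big|\le\frac{Ct}{N}\,\|A\|_{2k+2}.\tag{4}$$

Let $W_{N,j}^{(k)}$ be the $j$-particle marginal of $W_N^{(k)}$, and let
$$f_j^{(k)}=(f^{\otimes j})^{(k)}=\sum_{s_1+\dots+s_j=k}f^{(s_1)}\otimes\dots\otimes f^{(s_j)}.$$
Taking $A=u(z_1,\dots,z_j)$ in (4) and using $\int f=1$ gives the following.

**Corollary.** *With the same constant, for all $j\le N$, $t\in[0,T]$ and $u\in C_b^\infty(\mathbb R^{2dj})$,*
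$$\big|\langle W_{N,j}^{(k)}(t)-f_j^{(k)}(t),u\rangle\big|\le\frac{Ct}{N}\|u\|_{2k+2}.$$
*In particular, $W_{N,j}^{(k)}(t)\to f_j^{(k)}(t)$ in $\mathcal S'$ for all $j$, $k$ and $t>0$.*

In [PP], $d=3$, $\phi$ is radial, and $f_0$ is the mixture of coherent states associated with a probability density $g\in\mathcal S$. This means $f_0=e^{\varepsilon\Delta/4}g$, that is, $f_0^{(k)}=\Delta^kg/(4^kk!)$, so our hypotheses hold. The Corollary therefore contains the main theorem of [PP] (Theorem 6.1), together with its extension to test functions in $C_b^\infty$ (Remark 6.3). As in [PP], the statement concerns the coefficients of the expansion and not its remainder.

### Previous work

To my knowledge, the only previous proof of convergence at all orders is that of Pezzotti and Pulvirenti [PP]; see also [Pe]. It applies a Dyson expansion to products of empirical measures. It then combines:

* index-by-index bounds on all derivatives of the trajectories;
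* the law of large numbers and Dobrushin's stability estimate;
* a weak stability theorem for the linearized Vlasov equation;
* an approximate Leibniz rule for strings of operators;
* a joint induction on one- and two-particle quantities.

No rate is stated there.

For $k=0$, convergence is the classical mean-field limit [BH, Do], and the rate $1/N$ is known for smooth interactions [Du, KJ].

Later work on the quantum problem, starting from [GMP], estimates the mean-field error uniformly in $\hbar$. The rates are logarithmic or slower in [GPP, GLW] for Lipschitz forces. They are $N^{-1/2}$ in [GP] under a Fourier integrability condition, and $1/N$ in [GPP] for analytic potentials and data over short times. Such bounds do not by themselves imply convergence of the higher Taylor coefficients in $\hbar$.

### What is new

The main contribution is the proof. It consists of one Gronwall estimate, one algebraic identity combined with the fundamental theorem of calculus, and one induction on $k$. It uses none of the five ingredients listed above, and no empirical measures or hierarchies.

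The conclusion is also stronger than that of [PP]. It gives the rate $1/N$ at every order, with a constant independent of $j$, for general data.

Several of the ideas have classical precedents. Comparison with $f^{\otimes N}$ through a doubly centered two-body term is used by Jabin and Wang [JW]. Testing that term against an evolved observable is the starting point of the duality method of [BDJ, KJ]. Mixed differences in the particle variables are used in [Du].

Lemma 1 is a summed form of the weak dependence of each particle on the others, as in [GrMP, PP]. A related first-order stability estimate appears in [GMR]. The consistency–stability scheme is used in [MMW], where stability is required of the nonlinear limit flow. Here it is required only of the linear $N$-body equation.

Below, $C$ denotes constants that may depend on $T,d,\phi,f_0$ and on the orders $k,m,n$, but never on $N$, $A$ or $t\in[0,T]$.

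## 2. Stability

Let $\Phi_t$ be the classical $N$-body flow, generated by the divergence-free vector field $b=(V,-\nabla U_N)$.

**Lemma 1.** *For all $m,n\ge0$, $t\in[0,T]$ and $A\in C_b^\infty(\mathbb R^{2dN})$,*
$$\|\Theta_n[U_N]A\|_m\le C\|A\|_{m+n+1},\qquad\|A\circ\Phi_t\|_m\le C\|A\|_m.$$

*Proof.* For any multi-index $\gamma$ we have $\sum_{\beta\le\gamma}\binom\gamma\beta=2^{|\gamma|}$. This bounds both the Leibniz coefficients and the number of ways to split $\gamma$ in two. Hence, in every dimension,
$$\|AB\|_m\le2^m\|A\|_m\|B\|_m,\qquad\sum_{|\alpha|=n}\|\partial^\alpha A\|_m\le2^{m+n}\|A\|_{m+n}.\tag{5}$$

If $|\alpha|=n+1$, then $\partial^\alpha$ involves some particle $i$, so it annihilates all terms of $U_N$ except possibly the $N-1$ that contain $x_i$. Each of these carries a factor $1/N$ and depends on only $2d$ coordinates. Therefore
$$\|\partial^\alpha U_N\|_m\le C.\tag{6}$$
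The first inequality of the lemma follows from (5) and (6).

The second is trivial for $m=0$, so let $m\ge1$ and put $A_t=A\circ\Phi_t$. For fixed $N$, the norm $\|A_t\|_m$ is bounded on $[0,T]$, because all derivatives of $b$ of positive order are bounded. Differentiating $\partial_tA_t=b\cdot\nabla A_t$ gives
$$(\partial_t-b\cdot\nabla)\,\partial^\gamma A_t=\sum_{a=1}^{2dN}\ \sum_{0\ne\beta\le\gamma}\binom\gamma\beta\,\partial^\beta b_a\;\partial^{\gamma-\beta}\partial_aA_t .$$
Each component $b_a$ is a coordinate function or a first derivative of $-U_N$. So $\sum_{1\le|\beta|\le m}\|\partial^\beta b_a\|_\infty\le C$ for every $a$, by (6). Integrate along characteristics, take suprema, and sum over $|\gamma|\le m$. Using (5), we obtain
$$\|A_t\|_m\le\|A\|_m+C\int_0^t\sum_a\|\partial_aA_s\|_{m-1}\,ds\le\|A\|_m+C\int_0^t\|A_s\|_m\,ds.$$
Gronwall's lemma concludes the proof. ∎

## 3. Consistency

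Write $\bar U=\phi*f$. By (3) and the product rule,
$$(\partial_t+V\cdot\nabla_X)f^{\otimes N}=\Theta\Big[\sum_i\bar U(x_i)\Big]f^{\otimes N}.$$
Subtracting this from (2), we find that $E=W_N-f^{\otimes N}$ satisfies $E(0)=0$ and
$$(\partial_t+V\cdot\nabla_X)E=\Theta[U_N]E+R,\qquad R=\Theta\Big[U_N-\sum_i\bar U(x_i)\Big]f^{\otimes N}.\tag{7}$$

**Lemma 2.** *For all $k\ge0$, $t\in[0,T]$ and $A\in C_b^\infty(\mathbb R^{2dN})$,*
$$|\langle R^{(k)}(t),A\rangle|\le\frac CN\|A\|_{k+2}.$$

*Proof.* We omit $t$ from the notation. Call $h\in\mathcal S(\mathbb R^{2dn})$ *centered* if $\int h(z_1,\dots,z_n)\,dz_i=0$ for each $i$. Define
$$[h]=\sum_{\substack{1\le i_1,\dots,i_n\le N\\ \text{distinct}}}h(z_{i_1},\dots,z_{i_n})\prod_{s\notin\{i_1,\dots,i_n\}}f^{(0)}(z_s),$$
which is $0$ if $n>N$. We first bound $[h]$ uniformly in $N$ for centered $h$, and then write $NR^{(k)}$ as a finite sum of such terms.

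*Step 1. If $h$ is centered, then*
$$|\langle[h],A\rangle|\le n!\,\|A\|_n\int|z_1|\cdots|z_n|\,|h|.\tag{8}$$

Let $D_iA=A-A|_{z_i=0}$. In the term of $\langle[h],A\rangle$ indexed by $(i_1,\dots,i_n)$, we may replace $A$ by $D_{i_1}\cdots D_{i_n}A$. Indeed, the difference is a sum of functions each independent of one of $z_{i_1},\dots,z_{i_n}$, and $h$ is centered.

The fundamental theorem of calculus, applied in each of these variables, gives
$$|D_{i_1}\cdots D_{i_n}A|\le|z_{i_1}|\cdots|z_{i_n}|\sum_\alpha\|\partial^\alpha A\|_\infty.$$
Here $\alpha$ runs over the multi-indices of length $n$ with exactly one derivative in each of $z_{i_1},\dots,z_{i_n}$. The remaining variables integrate to $1$, since $f^{(0)}$ is a probability density. Each $\alpha$ arises from at most $n!$ tuples, so summing over tuples gives (8).

*Step 2. The residual is built from centered functions.*

Put $\psi(x_1,x_2)=\phi(x_1-x_2)-\bar U(x_1)-\bar U(x_2)$. Each particle belongs to $N-1$ pairs, so
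$$N\Big(U_N-\sum_i\bar U(x_i)\Big)=\sum_{i<l}\psi(x_i,x_l)-\sum_i\bar U(x_i).$$
Define the two-particle series $r=\Theta[\psi](f\otimes f)$ and the one-particle series $q=\Theta[\bar U]f$. Then
$$NR=\sum_{i<l}r(z_i,z_l)\prod_{s\ne i,l}f(z_s)-\sum_iq(z_i)\prod_{s\ne i}f(z_s).\tag{9}$$

The coefficients of $q$ are centered by (1). To see that those of $r$ are centered, integrate in $z_2$. Every term containing a $v_2$-derivative disappears, which leaves
$$\int r\,dz_2=\Theta\Big[\int\psi(\cdot,x_2)f(z_2)\,dz_2\Big]f.$$
Since $\int f=1$, the potential in brackets equals $\bar U-\bar U-\int\bar Uf$, a constant. Thus $\int r\,dz_2=0$. Since $\phi$ is even, $r$ is symmetric, and $\int r\,dz_1=0$ as well.

*Step 3. Conclusion.*

Write $f=f^{(0)}+\eta$. The series $\eta$ has centered coefficients and no term of order zero. Expanding the products in (9) gives
$$NR=\sum_{p\ge0}\frac1{p!}\Big(\frac12\,[\,r\otimes\eta^{\otimes p}\,]-[\,q\otimes\eta^{\otimes p}\,]\Big).$$
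Only $p\le k$ contributes to the coefficient of $\varepsilon^k$. Hence
$$NR^{(k)}=\sum_{n=1}^{k+2}[h_n],$$
where each $h_n\in C([0,T];\mathcal S(\mathbb R^{2dn}))$ is centered and does not depend on $N$. Now apply (8). ∎

## 4. Proof of the Theorem

Since $\Theta_0[U_N]=\nabla U_N\cdot\nabla_V$, the coefficient of $\varepsilon^k$ in (7) reads
$$(\partial_t+b\cdot\nabla)E^{(k)}=R^{(k)}+\sum_{n=1}^k\Theta_n[U_N]E^{(k-n)},\qquad E^{(k)}(0)=0.$$
The flow $\Phi_t$ preserves Lebesgue measure. Writing $A_\tau=A\circ\Phi_\tau$, we obtain from Duhamel's formula and (1)
$$\langle E^{(k)}(t),A\rangle=\int_0^t\Big(\langle R^{(k)}(s),A_{t-s}\rangle-\sum_{n=1}^k\big\langle E^{(k-n)}(s),\Theta_n[U_N]A_{t-s}\big\rangle\Big)ds.\tag{10}$$

We argue by induction on $k$; for $k=0$ the sum is empty. By Lemma 2 and by (4) at lower orders, the integrand is bounded in absolute value by
$$\frac CN\Big(\|A_{t-s}\|_{k+2}+\sum_{n=1}^k\big\|\Theta_n[U_N]A_{t-s}\big\|_{2(k-n)+2}\Big).$$
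For $n\ge1$ we have $2(k-n)+2+(n+1)\le2k+2$. By Lemma 1, the last display is therefore at most $C\|A\|_{2k+2}/N$. Integrating over $s\in[0,t]$ proves (4). ∎

**Remark (the rate is sharp).** Fix $u\in C_c^\infty(\mathbb R^{2d})$ and take $A=u(z_1)$. By (5) and (6), $\|b\cdot\nabla A\|_m$ is bounded uniformly in $N$. Since $A_\tau-A=\int_0^\tau(b\cdot\nabla A)\circ\Phi_s\,ds$, Lemma 1 gives $\|A_\tau-A\|_m=O(\tau)$.

By Lemma 2, replacing $A_{t-s}$ by $A$ in the first term of (10) costs $O(t^2/N)$. By (4) and Lemma 1, the sum in (10) also contributes $O(t^2/N)$. Finally, (9) gives $N\langle R,A\rangle=-\langle q,u\rangle$. Hence, uniformly in $N$,
$$N\,\langle W_{N,1}^{(k)}(t)-f^{(k)}(t),u\rangle=-t\,\langle q^{(k)}(0),u\rangle+O(t^2).$$
So the rate $1/N$ cannot be improved at any order $k$ for which $q^{(k)}(0)\neq0$. For $k=0$, this condition is $(\nabla\phi*f_0^{(0)})\cdot\nabla_vf_0^{(0)}\not\equiv0$.

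## 5. Existence and regularity of the coefficients

It remains to verify the facts stated after (3).

**Linear transport.** Let $c(t,z)$ be a divergence-free vector field, continuous together with all its $z$-derivatives. Assume that each $z$-derivative of positive order is bounded for $t\in[0,T]$. The flow $\Psi_{t,s}$ of $c$ preserves Lebesgue measure. By Gronwall's lemma, its derivatives of positive order are bounded, and $1+|\Psi_{t,s}(z)|$ is comparable to $1+|z|$.

Thus $P_{t,s}w=w\circ\Psi_{s,t}$ defines a strongly continuous family of operators on $\mathcal S$, isometric in $L^1$. For $w(0)\in\mathcal S$ and $S\in C([0,T];\mathcal S)$, the equation $(\partial_t+c\cdot\nabla)w=S$ has the unique solution
$$w(t)=P_{t,0}w(0)+\int_0^tP_{t,s}S(s)\,ds,\tag{11}$$
and $w\in C^1([0,T];\mathcal S)$. Taking $c=b$ constructs the $W_N^{(k)}$ recursively from (2).

**Order zero of (3).** This is the Vlasov equation. We use its classical well-posedness [BH, Do]: if $\nabla\phi$ is bounded and Lipschitz, every initial probability measure gives rise to a unique global, weakly continuous solution in probability measures. This solution is transported by the flow of $c=(v,-\nabla\phi*f^{(0)})$.

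Since $\nabla\phi\in C_b^\infty$, this field $c$ is of the type just considered. Hence $f^{(0)}(t)=P_{t,0}f_0^{(0)}$ is a probability density, and $f^{(0)}\in C^1([0,T];\mathcal S)$.

**Order $k\ge1$ of (3).** With the same field $c$, the equation is
$$(\partial_t+c\cdot\nabla)f^{(k)}=(\nabla\phi*f^{(k)})\cdot\nabla_vf^{(0)}+\sum_{\substack{n+i+l=k\\ i,l<k}}\Theta_n[\phi*f^{(i)}]f^{(l)}.\tag{12}$$
By induction, the sum lies in $C([0,T];\mathcal S)$. The map $w\mapsto(\nabla\phi*w)\cdot\nabla_vf^{(0)}(t)$ is continuous from $L^1$ to $\mathcal S$, uniformly in $t$, because $\|\partial^\alpha\nabla\phi*w\|_\infty\le\|\partial^\alpha\nabla\phi\|_\infty\|w\|_{L^1}$.

So (11) turns (12) into a linear Volterra equation with bounded kernel on $L^1$. Picard iteration gives a unique solution in $C([0,T];L^1)$, which is the class used in [PP]. The right side of (12) then lies in $C([0,T];\mathcal S)$, and so $f^{(k)}\in C^1([0,T];\mathcal S)$.

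Finally, integrating (3) and using (1) gives $\int f(t)=\int f_0=1$. ∎
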